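\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\F}{{\bf F}}
\newcommand{\A}{{\bf A}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\title{\bf Asymptotically Optimal Subspace Codes from Truncated MRD Codes in Several Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\A(n,2\delta,k)$ be the largest number of $k$-dimensional subspaces of $\F_q^n$ with pairwise subspace distance at least $2\delta\ge 4$. We construct such codes by lifting maximum rank-distance (MRD) codes to subspaces of dimension larger than $k$ and truncating them, one block of coordinates at a time. Two blocks give
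\[
\A(n,2\delta,k)\ge q^{(n-k)(k-\delta+1)}\,(1+q^{-\delta}-q^{-k-1})\qquad\text{for all } n\ge 3k+1 .
\]
The term $q^{-\delta}$ agrees with the anticode upper bound, while the corresponding term of the parallel linkage construction is $q^{-\delta^2}$. With more blocks we reach at least $1-4q^{-\delta\lfloor n/2k\rfloor}$ times the anticode bound for all $n\ge 2k$. Thus the anticode bound is asymptotically attained whenever $k=o(n)$, uniformly in $q$ and $\delta$.
\end{abstract}

\section{Introduction}

A constant dimension code (CDC) is a set of $k$-dimensional subspaces of $\F_q^n$, with the distance $d(U,V)=2k-2\dim(U\cap V)$. These codes were introduced for error control in network coding by K\"otter and Kschischang \cite{KK}. The central question is the value of $\A(n,d,k)$, the largest size of a CDC with minimum distance at least $d$. By duality we may assume $n\ge 2k$. Throughout the paper
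\[
d=2\delta,\qquad 2\le\delta\le k,\qquad t=k-\delta+1 ,
\]
so the distance condition says that two codewords meet in dimension at most $t-1$.

Lifted MRD codes and the anticode bound give
\[
L:=q^{t(n-k)}\ \le\ \A(n,2\delta,k)\ \le\ B:=\gb{n}{t}\Big/\gb{k}{t},
\]
and $B=L(1+q^{-\delta}+O(q^{-\delta-1}))$ as $q\to\infty$. Chen, He, Weng and Xu \cite{CHWX} added codewords to a lifted MRD code by placing MRD codewords of small rank in parallel blocks. For $k\ge2\delta$ this adds about $q^{-\delta^2}L$ codewords. Many refinements followed, but no code containing a lifted MRD code can improve this order of magnitude (Proposition \ref{lmrd}). Our codes are not obtained by adding to a lifted MRD code, and they close most of the gap between $L$ and $B$.

Our first construction is a truncated linkage. We start from a lifted MRD code with codewords of dimension $k+h$ and intersect it with a subspace of codimension $h$. Most codewords drop to dimension $k$, but a few stay larger. When a further block of coordinates is linked on, each extra dimension of a subspace multiplies the number of codewords it produces by $q^t$. This gives (Corollary \ref{cor31})
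\begin{equation}\label{main1}
\A(n,2\delta,k)\ge L\,(1+q^{-\delta}-q^{-k-1})\qquad(n\ge 3k+1),
\end{equation}
which determines the second term of $\A(n,2\delta,k)$ as $q\to\infty$. For example, ${\bf A}_2(19,4,5)\ge1.467L$, where \cite{CHWX} has about $1.138L$.

Our second construction repeats the truncation in an arbitrary number of blocks. Each block reduces the loss caused by oversized subspaces by a factor $q^{\delta}$. We obtain (Corollary \ref{cor41})
\begin{equation}\label{main2}
\A(n,2\delta,k)\ge(1-4q^{-c\delta})\,B,\qquad c=1+\Big\lfloor\frac{n-2k}{k+\delta}\Big\rfloor\ge\Big\lfloor\frac{n}{2k}\Big\rfloor .
\end{equation}
In particular $\A(n,2\delta,k)/B\to1$ whenever $k/n\to0$. To our knowledge, for fixed $q$ and $\delta$ this was known only for fixed $k$.

Partial spreads show that \eqref{main1} is false for $n=3k-1$ in general, and that the exponent $\delta\lfloor n/2k\rfloor$ in \eqref{main2} is best possible up to a factor $2$ (Proposition \ref{sharp}). We do not improve the known bounds for $2k\le n\le3k$.

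\section{Known results}

\subsection{Lifted MRD codes and the anticode bound}

We write $\gb{a}{b}$ for the $q$-ary Gaussian coefficient and $[i]=(q^i-1)/(q-1)$.

\begin{lemma}[Delsarte \cite{Delsarte}, Gabidulin \cite{Gabidulin}]\label{mrd}
Let $G$ and $Y$ be $\F_q$-spaces with $t\le\dim G\le\dim Y$. There is a linear subspace ${\bf M}\subseteq\Hom(G,Y)$ with $q^{t\dim Y}$ elements in which every nonzero map has a kernel of dimension at most $t-1$.
\end{lemma}

One identifies $Y$ with a finite field and $G$ with a subspace of it, and takes the $q$-polynomials of $q$-degree at most $t-1$. We call ${\bf M}$ an MRD code. Two maps in the same coset of ${\bf M}$ also agree on a subspace of dimension at most $t-1$. For $\dim G=k$ and $\dim Y=n-k$, the graphs of the maps in ${\bf M}$ form a lifted MRD code of size $L$ \cite{SKK}.

The anticode bound $\A(n,2\delta,k)\le B$ \cite{WXS} holds because no $t$-dimensional subspace lies in two codewords. Put $\pi(i)=\prod_{l=\delta+i}^{k+i}(1-q^{-l})$. The product formula for Gaussian coefficients gives
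\begin{equation}\label{pi}
\gb{k+i}{t}\Big/\gb{k}{t}=q^{ti}\,\frac{\pi(i)}{\pi(0)},\qquad\text{and hence}\qquad B=L\,\frac{\pi(n-k)}{\pi(0)}<\frac{L}{\pi(0)} .
\end{equation}

\subsection{Delsarte's theorem}

Consider a linear MRD code of $k\times(k+h)$ matrices with rank distance $\delta$, and let $\Lambda_h$ be the number of its codewords of rank at most $k-\delta$. By \cite[Theorem 5.6]{Delsarte},
\[
\Lambda_h=1+\sum_{r=\delta}^{k-\delta}\gb{k}{r}\sum_{i=0}^{r-\delta}(-1)^iq^{\binom i2}\gb{r}{i}\big(q^{(k+h)(r-\delta+1-i)}-1\big).
\]

\subsection{Previous constructions}

The linkage construction is due to Gluesing-Luerssen and Troha \cite{GT} and to Silberstein and Trautmann \cite{ST}. Its parallel version \cite[Corollary 3.1]{CHWX} gives, for $k\ge2\delta$ and $n\ge3k$,
\begin{equation}\label{old}
\A(n,2\delta,k)\ge L+(\Lambda_0-1)\,\A(n-k,2\delta,k).
\end{equation}
This bound and the version with many blocks \cite[Theorem 4.1]{CHWX} were generalized in \cite{CKMP,Heinlein2}. Later records come from inserting, multilevel and mixed dimension constructions; see the survey \cite{Kurz} and \cite{LCLL,LF1,LF2,FGMW}. The recent bound for $\A(19,4,6)$ in \cite{LF1} is typical: it begins with $q^{65}+q^{61}$, whereas \eqref{main1} gives $q^{65}+q^{63}-q^{58}$. For $k=3$ and $\delta=2$ there are codes with a second term $q^{-3}L$ \cite{HK}. For $\delta<k$ we know of no earlier construction that reaches $q^{-\delta}L$ with $n$ fixed and $q\to\infty$.

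For fixed $q,k,\delta$, the limit $\A(n,2\delta,k)/B\to1$ follows from the hypergraph matching theorem of Frankl and R\"odl \cite{FR}. Blackburn and Etzion \cite{BE} gave an error term of about $q^{-n/(\ell-1)}$, where $\ell=\gb kt\ge q^{t(\delta-1)}$. Keevash, Sah and Sawhney \cite{KSS} proved that $B$ is attained exactly if $n\ge n_0(q,k)$ satisfies the divisibility conditions, and it is also attained by ${\bf A}_2(13,4,3)$ \cite{BEOVW}. These exact results are stronger than ours where they apply. They do not cover growing $k$, or growing $q$ with $n$ fixed.

Upper bounds for codes containing a lifted MRD code are due to Etzion and Silberstein \cite{ES13} and Heinlein \cite{Heinlein1}. Their argument gives the following simple form.

\begin{proposition}\label{lmrd}
Let $u=\min(\delta,t)$. A CDC of distance $2\delta$ that contains a lifted MRD code has fewer than $L\big(1+4q^{-u\delta}/(1-q^{-\delta})\big)$ codewords.
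\end{proposition}

\begin{proof}
The lifted MRD code covers all $L\gb kt$ subspaces of dimension $t$ that meet a certain $(n-k)$-dimensional subspace $Y$ trivially. Any other codeword therefore meets $Y$ in dimension at least $k-t+1=\delta$. Such a codeword contains at least $\gb\delta u\gb{k-u}{t-u}$ flags $X\subseteq T$ with $X\subseteq Y$, $\dim X=u$ and $\dim T=t$. No flag lies in two codewords. So the number of other codewords is at most
\[
\frac{\gb{n-k}{u}\gb{n-u}{t-u}}{\gb\delta u\gb{k-u}{t-u}}
\le\frac{q^{u(n-k-\delta)}\,q^{(t-u)(n-k)}}{\prod_{l=\delta-u+1}^{\delta}(1-q^{-l})\prod_{l=\delta}^{k-u}(1-q^{-l})}.
\]
The numerator on the right is $Lq^{-u\delta}$. The denominator exceeds $(1-q^{-\delta})/4$, since $\prod_{l\ge1}(1-2^{-l})>1/4$.
\end{proof}

\section{Truncated linkage construction}

\subsection{General construction}

Call a set ${\bf P}$ of subspaces of $V$ a \emph{packing} if every member has dimension at least $k$ and any two members meet in dimension at most $t-1$. The \emph{excess} of a member $G$ is $e(G)=\dim G-k$. Choosing one $k$-dimensional subspace in each member gives a CDC of size $|{\bf P}|$ and distance at least $2\delta$.

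The next step combines linkage with intersection by a subspace, an operation used for puncturing in \cite{ES09}. It is a vector space analogue of truncating a transversal design and using it in Wilson's weighting construction \cite{Wilson}. Subspaces of several dimensions also occur in the mixed dimension construction of Lao, Chen, Li and Lyu \cite{LCLL}. There the dimensions are at most $k$; here the gain comes from dimensions above $k$.

\begin{proposition}[Truncation]\label{trunc}
Let ${\bf P}$ be a packing in $V$ and let $S$ be a space of dimension $m\ge k$. For each $G\in{\bf P}$, of excess $i$ say, choose a coset ${\bf M}_G$ of an MRD code in $\Hom(G,S\oplus\F_q^i)$. For $F=(f,\varphi)\in{\bf M}_G$, with $f:G\to S$ and $\varphi:G\to\F_q^i$, put
\[
G_F=\{(v,f(v)):v\in\ker\varphi\}\subseteq V\oplus S .
\]
The subspaces $G_F$ are distinct and form a packing. A member $G$ of excess $i$ produces $q^{t(m+i)}$ of them, and $e(G_F)=i-\rank\varphi$. The projection to $V$ maps $G_F$ injectively into $G$.
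\end{proposition}

\begin{proof}
Since $\dim G=k+i\le m+i$, Lemma \ref{mrd} applies and $|{\bf M}_G|=q^{t(m+i)}$. The projection maps $G_F$ isomorphically onto $\ker\varphi$, which has dimension $k+i-\rank\varphi\ge k$.

If $G\ne G'$, then $G_F\cap G'_{F'}$ projects injectively into $G\cap G'$. Now let $F=(f,\varphi)$ and $F'=(f',\varphi')$ be distinct elements of ${\bf M}_G$. If $(v,y)\in G_F\cap G_{F'}$, then $f(v)=y=f'(v)$ and $\varphi(v)=0=\varphi'(v)$. So $G_F\cap G_{F'}$ projects injectively into $\ker(F-F')$. In both cases the intersection has dimension at most $t-1<k$.
\end{proof}

Let $J_i$ be the random variable $i-\rank\varphi$, where $\varphi:\F_q^{k+i}\to\F_q^i$ is a uniformly random linear map. In particular $J_0=0$.

\begin{proposition}\label{avg}
For any real function $w$ on the non-negative integers, the cosets in Proposition \ref{trunc} can be chosen so that, for every $G\in{\bf P}$ of excess $i$,
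\[
\sum_{F\in{\bf M}_G}w(e(G_F))\ \ge\ q^{t(m+i)}\,\E\,w(J_i).
\]
\end{proposition}

\begin{proof}
The cosets partition $\Hom(G,S\oplus\F_q^i)$ into sets of equal size. As $F$ runs over this whole space, $\varphi$ is uniformly distributed. The right side is thus the average of the left side over all cosets.
\end{proof}

For $1\le i\le t$ the linear MRD code itself gives equality. Indeed, its dual has minimum rank $t+1$ \cite{Delsarte}, so its projection onto any $i$ columns is surjective. All codes below are therefore explicit when $h\le t$.

The parallel codewords of \cite{CHWX} can still be added to our codes.

\begin{proposition}\label{par}
Let $\dim W=k+h$ and $\dim S=m\ge k$. Suppose that every codeword of a CDC ${\bf C}$ of distance at least $2\delta$ in $W\oplus S$ meets $S$ trivially. Then $\Lambda_h\,\A(m,2\delta,k)$ codewords can be added to ${\bf C}$.
\end{proposition}

\begin{proof}
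Add the row spaces of the matrices $(R\,|\,X)$. Here $X$ runs over generator matrices of an optimal CDC in $S$, one for each codeword, and $R$ runs over the $\Lambda_h$ MRD codewords of rank at most $k-\delta=t-1$.

Consider two new codewords. If $X\ne X'$, their intersection projects injectively into the intersection of the row spaces of $X$ and $X'$. If $X=X'$, it is isomorphic to the left kernel of $R-R'$. Finally, the intersection of a new codeword with one from ${\bf C}$ projects injectively into the row space of $R$. All these spaces have dimension at most $t-1$.
\end{proof}

\begin{theorem}[Truncated linkage construction]\label{thm31}
Let $h\ge0$ and $n=3k+h$. Then
\[
\A(n,2\delta,k)\ge L\sum_{r=0}^{\min(t,h)}\gb tr q^{-rk}\prod_{l=0}^{r-1}(1-q^{l-h})\ +\ \Lambda_h\,\A(2k,2\delta,k).
\]
\end{theorem}

\begin{proof}
Write $\F_q^n=W\oplus S_1\oplus S_2$ with $\dim W=k+h$ and $\dim S_1=\dim S_2=k$. Apply Propositions \ref{trunc} and \ref{avg} to the packing $\{W\}$, with $S=S_1$ and $w(j)=q^{tj}$. We get a packing ${\bf P}$ in $W\oplus S_1$ with
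\[
\sum_{G\in{\bf P}}q^{te(G)}\ge q^{t(k+h)}\,\E\,q^{tJ_h}.
\]
Apply Proposition \ref{trunc} to ${\bf P}$, with $S=S_2$. The new packing has $\sum_Gq^{t(k+e(G))}\ge L\,\E\,q^{tJ_h}$ members. Each projects injectively to $W$, so it meets $S_1\oplus S_2$ trivially. Choose a $k$-dimensional subspace in each member and apply Proposition \ref{par}.

It remains to compute $\E\,q^{tJ_h}$. The number $q^{tJ_h}$ counts the linear maps $\psi:\F_q^h\to\F_q^t$ with $\psi\varphi=0$. There are $\gb tr\prod_{l=0}^{r-1}(q^h-q^l)$ maps $\psi$ of rank $r$, and each satisfies $\psi\varphi=0$ with probability $q^{-r(k+h)}$. Summing over $r$ gives the stated sum.
\end{proof}

\subsection{A new lower bound from truncated linkage}

\begin{corollary}\label{cor31}
If $n\ge3k+1$, then $\A(n,2\delta,k)\ge L(1+q^{-\delta}-q^{-k-1})$. For fixed $n\ge3k+1$, $k$ and $\delta$, as $q\to\infty$,
\[
\A(n,2\delta,k)=q^{t(n-k)}\big(1+q^{-\delta}+O(q^{-\delta-1})\big).
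\]
\end{corollary}

\begin{proof}
For $h\ge1$ the terms $r=0,1$ in Theorem \ref{thm31} sum to at least $1+[t]\,q^{-k}(1-q^{-1})=1+q^{-\delta}-q^{-k-1}$. The matching upper bound is \eqref{pi}.
\end{proof}

\begin{corollary}\label{cor32}
Let $n\ge3k+1$, $\delta<k$ and $(q,\delta)\ne(2,2)$. Then the codes of Theorem \ref{thm31} are larger than every CDC of distance $2\delta$ that contains a lifted MRD code. In particular they are larger than the codes of \cite[Corollary 3.1 and Theorem 4.1]{CHWX}.
\end{corollary}

\begin{proof}
Here $u\ge2$ and $q^\delta\ge8$, so $4q^{-u\delta}/(1-q^{-\delta})\le\frac47q^{-\delta}$. Since $k\ge\delta+1$, we have $q^{-\delta}-q^{-k-1}\ge\frac34q^{-\delta}$. Now apply Proposition \ref{lmrd}.
\end{proof}

Table \ref{tab} shows that there is also a large gain for $(q,\delta)=(2,2)$. For $\delta=k$ and $h=1$, Theorem \ref{thm31} gives $q^{2k+1}+q^{k+1}+1$, which is Beutelspacher's exact value of $\A(3k+1,2k,k)$ \cite{Beutelspacher}.

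\section{Truncated MRD codes in an arbitrary number of blocks}

\subsection{General construction}

Define
\[
\rho_1(i)=1,\qquad\rho_{c+1}(i)=\E\big(q^{tJ_i}\rho_c(J_i)\big)\qquad(i\ge0,\ c\ge1).
\]

\begin{theorem}[Truncation in $c$ blocks]\label{thm41}
Let $c\ge1$, $h\ge0$ and $n\ge(c+1)k+h$. Then
\[
\A(n,2\delta,k)\ge L\,\rho_c(h)+\Lambda_h\,\A(n-k-h,2\delta,k).
\]
\end{theorem}

Since $\rho_c(0)=1$, the case $h=0$ contains the bound \eqref{old}.

\begin{proof}
We prove the following claim by induction on $c$. If ${\bf P}$ is a packing in $V$ and $\dim S=m\ge ck$, then $V\oplus S$ contains a packing with at least
\[
q^{tm}\sum_{G\in{\bf P}}q^{te(G)}\rho_c(e(G))
\]
members, each of which projects injectively to $V$.

For $c=1$ this is Proposition \ref{trunc}. Assume the claim for $c$, and let $m\ge(c+1)k$. Write $S=S_1\oplus S'$ with $\dim S_1=k$. Apply Propositions \ref{trunc} and \ref{avg} with $S_1$ and $w(j)=q^{tj}\rho_c(j)$. This gives a packing ${\bf P}'$ in $V\oplus S_1$ with
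\[
\sum_{G'\in{\bf P}'}q^{te(G')}\rho_c(e(G'))\ \ge\ q^{tk}\sum_{G\in{\bf P}}q^{te(G)}\rho_{c+1}(e(G)).
\]
Apply the induction hypothesis to ${\bf P}'$ and $S'$. Each resulting member projects injectively into a member of ${\bf P}'$, and from there injectively to $V$. This proves the claim for $c+1$.

Now take $V=W$ of dimension $k+h$, ${\bf P}=\{W\}$ and $m=n-k-h$. We get $L\rho_c(h)$ or more members, all meeting $S$ trivially. Choose a $k$-dimensional subspace in each and apply Proposition \ref{par}.
\end{proof}

\begin{theorem}\label{thm42}
Let $c\ge1$, $h\ge0$ and $n\ge(c+1)k+h$. Then
\[
\A(n,2\delta,k)\ge\Big(1-\frac{q}{q-1}\big(q^{-c\delta}+q^{-\delta-h}\big)\Big)B .
\]
\end{theorem}

\begin{proof}
Put $\beta(i)=\pi(i)/\pi(0)$ and $x(i)=q^{1-i}[i]=\sum_{l=0}^{i-1}q^{-l}$. Then $x(i)\le[i]$ and $x(i)<q/(q-1)$.

Let $\varphi:\F_q^{k+i}\to\F_q^i$ be uniformly random and write $J=J_i$. A fixed $t$-dimensional subspace $T$ lies in $\ker\varphi$ with probability $q^{-ti}$. Given this event, $\varphi$ is a uniformly random map on $\F_q^{k+i}/T$, a space of dimension $\delta+i-1$. So a fixed nonzero functional $\chi$ on $\F_q^i$ then satisfies $\chi\varphi=0$ with probability $q^{-(\delta+i-1)}$.

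The kernel of $\varphi$ contains $\gb{k+J}t$ subspaces $T$. Up to scalars, there are $[J]$ nonzero functionals with $\chi\varphi=0$. Counting the subspaces $T$, and then the pairs $(T,\chi)$, we get
\[
\E\gb{k+J}t=q^{-ti}\gb{k+i}t,\qquad
\E\Big(\gb{k+J}t[J]\Big)=q^{-ti}\gb{k+i}t\,[i]\,q^{-(\delta+i-1)} .
\]
After division by $\gb kt$ and use of \eqref{pi}, these identities read
\begin{equation}\label{moments}
\E\big(q^{tJ}\beta(J)\big)=\beta(i),\qquad\E\big(q^{tJ}\beta(J)[J]\big)=q^{-\delta}\beta(i)\,x(i).
\end{equation}

We claim that, for all $i\ge0$ and $c\ge1$,
\begin{equation}\label{claim}
\rho_c(i)\ge\beta(i)\big(1-q^{-c\delta}x(i)\big).
\end{equation}
For $c=1$ this follows from
\[
\frac1{\beta(i)}=\frac{\prod_{l=\delta}^{\delta+i-1}(1-q^{-l})}{\prod_{l=k+1}^{k+i}(1-q^{-l})}\ge1-\sum_{l=\delta}^{\delta+i-1}q^{-l}=1-q^{-\delta}x(i).
\]
If \eqref{claim} holds for $c$, then $x(J)\le[J]$ and \eqref{moments} give
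\[
\rho_{c+1}(i)\ge\E\Big(q^{tJ}\beta(J)\big(1-q^{-c\delta}[J]\big)\Big)=\beta(i)\big(1-q^{-(c+1)\delta}x(i)\big).
\]
This proves \eqref{claim}.

By \eqref{pi} we have $L\beta(h)>B\pi(h)$. Also $q^{-c\delta}x(h)<1$. Theorem \ref{thm41} and \eqref{claim} therefore give
\[
\A(n,2\delta,k)\ge B\,\pi(h)\big(1-q^{-c\delta}x(h)\big).
\]
The theorem follows, because $\pi(h)\ge1-\frac q{q-1}q^{-\delta-h}$ and $x(h)<\frac q{q-1}$.
\end{proof}

\subsection{Some new lower bounds}

\begin{corollary}\label{cor41}
Let $n\ge2k$ and $c=1+\lfloor(n-2k)/(k+\delta)\rfloor$. Then $c\ge\lfloor n/2k\rfloor$ and
\[
(1-4q^{-c\delta})\,B\le\A(n,2\delta,k)\le B .
\]
In particular $\A(n,2\delta,k)/B\to1$ along every sequence of parameters with $k/n\to0$.
\end{corollary}

\begin{proof}
Take $h=(c-1)\delta$ in Theorem \ref{thm42}. This is allowed, since $(c+1)k+h=2k+(c-1)(k+\delta)\le n$. The bound on $c$ follows from $\delta\le k$.
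\end{proof}

The construction is also strong when $k/n$ is a constant below $1/3$. Put $z=1/q$ and $(z)_a=\prod_{l=1}^a(1-z^l)$. There are $\gb ij\prod_{l=0}^{i-j-1}(q^{k+i}-q^l)$ matrices of size $i\times(k+i)$ and rank $i-j$. Hence
\[
q^{tj}\Pr(J_i=j)=z^{j(j+\delta-1)}\,\frac{(z)_i}{(z)_j(z)_{i-j}}\cdot\frac{(z)_{k+i}}{(z)_{k+j}} .
\]
Multiplying these factors along the recursion, we obtain for $c\ge2$
\begin{equation}\label{explicit}
\rho_c(h)=\sum_{h\ge j_1\ge\dots\ge j_{c-1}\ge0}\frac{z^{\sum_lj_l(j_l+\delta-1)}}{(z)_{j_1-j_2}\cdots(z)_{j_{c-2}-j_{c-1}}(z)_{j_{c-1}}}\cdot\frac{(z)_h\,(z)_{k+h}}{(z)_{h-j_1}(z)_{k+j_{c-1}}}.
\end{equation}
A chain of this kind appears in Fulman's proof of the Rogers--Ramanujan identities \cite{Fulman}.

\begin{corollary}\label{cor42}
Fix $q$ and $c\ge2$, and let $\delta=2$. If $k\to\infty$ and $n-(c+1)k\to\infty$, then
\[
\liminf\frac{\A(n,4,k)}{B}\ \ge\prod_{\substack{r\ge2\\ r\equiv0,\pm1\ (\mathrm{mod}\ 2c+1)}}(1-q^{-r}).
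\]
\end{corollary}

\begin{proof}
Take $h=n-(c+1)k$. The terms of \eqref{explicit} are positive, and the last fraction in each tends to $1$. By Fatou's lemma, $\liminf\rho_c(h)$ is at least
\[
\sum_{j_1\ge\dots\ge j_{c-1}\ge0}\frac{z^{\sum_l(j_l^2+j_l)}}{(z)_{j_1-j_2}\cdots(z)_{j_{c-2}-j_{c-1}}(z)_{j_{c-1}}}
=\prod_{\substack{r\ge1\\ r\not\equiv0,\pm1\ (\mathrm{mod}\ 2c+1)}}\frac1{1-z^r}.
\]
The equality is an Andrews--Gordon identity \cite{Andrews}. Finally, $L/B>\prod_{r\ge2}(1-z^r)$ by \eqref{pi}.
\end{proof}

For $q=2$, lifted MRD codes give the limiting ratio $0.577\ldots$. Corollary \ref{cor42} gives more than $0.89$ when $k/n$ tends to a positive constant below $1/3$, and more than $0.97$ below $1/4$.

The next proposition limits any improvement that is uniform in $\delta$.

\begin{proposition}\label{sharp}
Fix $c\ge1$, $\delta=k\ge2$ and $n=(c+2)k-1$. Then, as $q\to\infty$,
\[
\A(n,2\delta,k)\le B\Big(1-\big(\tfrac12-O(q^{-1})\big)q^{-c\delta}\Big).
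\]
\end{proposition}

\begin{proof}
Let $n=ak+r$ with $0<r<k$. The bound of Drake and Freeman \cite[Corollary 8]{DF} states that
\[
\A(n,2k,k)\le q^r\,\frac{q^{ak}-1}{q^k-1}-\lfloor\theta\rfloor-1,
\]
where $2\theta=\sqrt{1+4q^k(q^k-q^r)}-(2q^k-2q^r+1)$. The right side is less than $B-\theta$, since $B=(q^n-1)/(q^k-1)$.

In our case $r=k-1$. For $0\le y\le1/2$ we have $(2-y-y^2)^2\le4-4y$. Taking $y=1/q$ gives $2\theta\ge q^{k-1}-q^{k-2}-1$. As $B=q^{(c+1)k-1}(1+O(q^{-1}))$, the result follows.
\end{proof}

For $c=1$ this says $\A(3k-1,2k,k)\le L\big(1+\frac12q^{-k}+O(q^{-k-1})\big)$. So both statements of Corollary \ref{cor31} fail for $n=3k-1$ and $\delta=k$. For general $c$ we have $c\le2\lfloor n/2k\rfloor$, so the exponent $\delta\lfloor n/2k\rfloor$ cannot be more than doubled.

\section{Conclusion}

Truncating MRD codes in several blocks determines the second term of $\A(n,2\delta,k)$ for every $n\ge3k+1$. It also shows that the anticode bound is asymptotically attained whenever $k=o(n)$. Each block needs at least $k$ coordinates, and for this reason the method gives nothing new for $2k\le n\le3k$.

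Two questions remain open. The first is whether the expansion in Corollary \ref{cor31} holds for $n=3k$ and all $\delta$; this is the only value left between our range and the counterexample at $n=3k-1$. The second is whether $\A(n,2\delta,k)/B\to1$ for fixed $q$ and $\delta$ when $k/n$ tends to a constant in $(0,1/2]$.

\appendix
\section{Appendix}

The column ``New'' of Table \ref{tab} is the first summand of Theorem \ref{thm31}, without the parallel codewords. The column ``Old'' is taken from \cite[Table 1]{CHWX}. Ratios are rounded down.

\begin{table}[ht]
\centering\scriptsize
\caption{Some new lower bounds from truncated linkage}\label{tab}
\begin{tabular}{|l|r|c|r|c|}\hline
${\bf A}_q(n,d,k)$ & New & New$/L$ & Old & Old$/L$\\ \hline\hline
${\bf A}_2(16,4,5)$ & 21715354648576 & 1.234 & 20021868703021 & 1.138\\ \hline
${\bf A}_2(17,4,5)$ & 384038795739136 & 1.364 & 320365633119931 & 1.138\\ \hline
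${\bf A}_2(18,4,5)$ & 6452473250185216 & 1.432 & 5125557140935621 & 1.138\\ \hline
${\bf A}_2(19,4,5)$ & 105764196393680896 & 1.467 & 82000714657355896 & 1.137\\ \hline
${\bf A}_2(19,4,6)$ & 45828629808122167296 & 1.242 & 42208289248791279191 & 1.144\\ \hline
${\bf A}_2(19,6,6)$ & 5031365208702976 & 1.117 & 4527245732135821 & 1.005\\ \hline
${\bf A}_3(16,4,5)$ & $809\cdot3^{38}$ & 1.109 & 1004246333824396831601 & 1.019\\ \hline
${\bf A}_3(19,4,6)$ & $2429\cdot3^{58}$ & 1.110 & 10503812381857770555608261193203 & 1.019\\ \hline
${\bf A}_3(19,6,6)$ & $2267\cdot3^{45}$ & 1.036 & 6461646166374500995275281 & 1.000\\ \hline
\end{tabular}
\end{table}

\end{document}
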